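\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\RM}{RM}
\DeclareMathOperator{\U}{U}
\newcommand{\aclq}{\acl^{\mathrm{eq}}}
\newcommand{\psg}{\mathrm{PS}_\Gamma}
\newcommand{\mo}{\mathrm{M}_0(\Gamma)}
\newcommand{\bo}{\mathrm{B}_0(\Gamma)}
\newcommand{\forksym}{\ooalign{\hidewidth$\vert$\hidewidth\cr
  \raisebox{-.7ex}{$\smile$}\cr}}
\newcommand{\ind}[1]{\mathrel{\forksym_{#1}}}
\newcommand{\nind}[1]{\mathrel{\not\mkern-3mu\forksym_{#1}}}

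\title{Walls and the model theory of right-angled buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Baudisch, Martin-Pizarro and Ziegler on right-angled buildings with infinite residues: the theory attached to a Coxeter graph is complete, $\omega$-stable, equational and totally trivial, with real canonical bases. A separation property of walls takes the place of the calculus of reduced words. The method also gives the exact degree of ampleness, which is the length of a longest induced path in the Coxeter graph.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A finite non-empty graph $\Gamma$ determines a \emph{right-angled Coxeter group} $W$. Its generators are the vertices of $\Gamma$, called \emph{colours}. They are involutions, and two distinct colours commute when they are not adjacent. Consider a set of \emph{chambers} carrying, for each colour $\gamma$, an equivalence relation $\sim_\gamma$ whose classes, the \emph{panels}, have at least two elements. A \emph{gallery} of type $\gamma_1\cdots\gamma_k$ is a sequence of chambers $x_0,\ldots,x_k$ with $x_{i-1}\sim_{\gamma_i}x_i$ and $x_{i-1}\neq x_i$. The chambers form a \emph{building} if for all $x$ and $y$ there is some $g\in W$ such that a reduced word is the type of a gallery from $x$ to $y$ exactly when it represents $g$. Up to isomorphism, there is a unique countable building $\bo$ with infinite panels \cite[Proposition 5.1]{HP}.

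This building is encoded by a coloured graph $\mo$. A vertex of colour $\gamma$ is a class of chambers connected by galleries avoiding $\gamma$, and two vertices of adjacent colours are joined if they intersect. When $\Gamma$ is a path, the theory of $\mo$ is the \emph{free pseudospace}. It was introduced in dimension $2$ by Baudisch and Pillay \cite{BP}, and in all dimensions by Tent \cite{Te} and by Baudisch, Martin-Pizarro and Ziegler \cite{AH}, who showed in this way that the ample hierarchy of Pillay and Evans \cite{Pi00,Ev} is strict. Tent and Ziegler \cite{TZ17} later gave another axiomatisation for paths. Arbitrary graphs were treated in \cite{BMPZ}, whose strategy has since been adapted to curve graphs \cite{DKN}.

We give new proofs of the four main theorems of \cite{BMPZ}. The first concerns a class of coloured graphs, the $\Gamma$-spaces, and a condition forbidding closed reduced paths in them. Both are defined in Section \ref{S:walls}.

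\begin{thmA}
Among $\Gamma$-spaces, being simply connected is an elementary property.
\end{thmA}

Hence the simply connected $\Gamma$-spaces with infinite panels are the models of a theory $\psg$.

\begin{thmB}
The theory $\psg$ is complete and $\omega$-stable. Its Morley rank is $\omega^{K-1}$, where $K$ is the largest size of a connected component of\/ $\Gamma$. Its prime model, unique up to isomorphism, is $\mo$.
\end{thmB}

A formula $\varphi(x,y)$ is an \emph{equation} if the finite intersections of its instances $\varphi(x,b)$ satisfy the descending chain condition. A theory is \emph{equational} if all its definable sets are Boolean combinations of instances of equations \cite{PS}. It is \emph{totally trivial} if $a\ind{D}b$ and $a\ind{D}c$ always imply $a\ind{D}bc$ \cite{Go}.

\begin{thmC}
The theory $\psg$ is equational and totally trivial. It weakly eliminates imaginaries, and every type over a model has a canonical base made of real elements.
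\end{thmC}

For the fourth theorem we obtain a sharper statement.

\begin{thmD}
Let $n$ be the largest number of edges of an induced path in $\Gamma$. Then $\psg$ is $n$-ample, and it is not $m$-ample for any $m>n$. In particular, if\/ $\Gamma$ has an edge and $r$ is the least valency of a non-isolated colour, then $\psg$ is not $(|\Gamma|-r+1)$-ample.
\end{thmD}

The upper bound proved in \cite{BMPZ} is the one involving $r$. We do not know of an earlier determination of the exact degree for general $\Gamma$.

The proofs in \cite{BMPZ} attach a reduced word to each pair of flags and rest on a calculus of such words, with reduction, decomposition, division and wobbling lemmata. Equationality further requires rigid nice hulls and a classification of triangles of flags. That calculus also yields finer information on types, which we do not pursue, but none of it is needed for Theorems A--D. We replace it by three observations.
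\begin{itemize}
\item Simple connectedness says that a path cannot go around a wall (Proposition \ref{P:wall}). It follows that a model is built from any nice subset by attaching finite blocks, and Theorem A is obtained by a retraction.
\item In any such construction, two sets are independent exactly when they rest on no common block (Theorem \ref{T:fork}). Triviality, canonical bases, ranks and ampleness are read off from this.
\item An independent copy of a tuple can be folded onto the tuple by a homomorphism. So every positive primitive formula is an equation (Theorem \ref{T:eq}).
\end{itemize}

Simple extensions, nice sets and their relation to retractions, the back-and-forth argument and the alternating chains in the rank computation are taken from \cite{BP,AH,BMPZ}. For paths, \cite{AH} already uses length-preserving axioms similar to those of Theorem \ref{T:elem}, as well as the distance arguments of Definition \ref{D:block} and Lemma \ref{L:exist}. Walls and wings are modelled on their namesakes in right-angled buildings \cite{HP,Ca}. Describing forking by free amalgamation is a familiar method, see for instance \cite{TZ17,PQ}. Testing equations on indiscernible sequences comes from \cite{JL}, and the passage to models in Lemma \ref{L:chain} from \cite{Pi95,AH}. We prove whatever we use from these papers, except the uniqueness of $\bo$. Beyond that, we assume only Tits' solution of the word problem and basic stability theory, as in \cite{TZ12}.

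\section{Flags and walls}\label{S:walls}

A \emph{letter} is a non-empty connected set of colours, and $s,t$ always denote letters. The \emph{link} $\lk(s)$ is the set of colours outside $s$ with a neighbour in $s$. We say that $t$ \emph{commutes} with $s$ if it misses $s\cup\lk(s)$. A letter missing $\lk(s)$ either commutes with $s$ or is contained in $s$.

The \emph{weight} of $s$ is the ordinal $\omega^{|s|-1}$. The weight of a finite family of letters is the natural sum $\oplus$ of their weights. It drops if a letter is deleted, or replaced by finitely many proper subletters.

\begin{definition}
A \emph{$\Gamma$-graph} is a graph whose vertices are coloured by $\Gamma$, with edges only between adjacent colours. Subsets carry the induced structure, and \emph{homomorphisms} preserve colours and edges. We write $X|_S$ for the set of vertices of $X$ with colour in $S$.

A \emph{flag} consists of one vertex of each colour, those of adjacent colours being joined. A \emph{partial flag} is a subset of a flag. A \emph{$\Gamma$-space} is a non-empty $\Gamma$-graph in which every vertex and every edge lies in a flag.
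\end{definition}

Fix a $\Gamma$-space $M$. We write $F\sim_SG$ if the flags $F$ and $G$ agree outside $S$. The \emph{panels} are the classes of the relations $\sim_{\{\gamma\}}$. If $F$ and $G$ agree on $\lk(s)$ and $e=F|_s$, then
\[G[e]=e\cup G|_{\Gamma\setminus s}\]
is again a flag.

\begin{definition}
A \emph{step of type $s$} is a pair of flags which differ exactly at the colours in $s$. A \emph{path} is a finite sequence of consecutive steps, and its \emph{letters} are their types. Two flags are \emph{$s$-close} if they are joined by a possibly empty path whose letters are proper subsets of $s$. A step of type $s$ is a \emph{jump} if its flags are not $s$-close.

A path with letters $s_1,\ldots,s_k$ is \emph{reduced} if there are no $i\neq j$ such that $s_i\subseteq s_j$ and $s_i$ commutes with all letters between the two. The space $M$ is \emph{simply connected} if it has no non-empty closed reduced path of jumps.
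\end{definition}

These are the definitions of \cite{BMPZ}, where paths are called weak flag paths, and paths of jumps are called flag paths.

Any two flags $F$ and $G$ are joined by a \emph{direct path}, which changes the connected components of the set of colours where they differ, one at a time. Its flags lie in $F\cup G$ and contain $F\cap G$. Thus flags $F\sim_sG$ are $s$-close unless they form a jump of type $s$. If $F$ and $G$ are $s$-close, then $F|_s$ and $G|_s$ lie in the same connected component of $M|_s$.

\begin{definition}
A \emph{wall} is a pair $(s,d)$ with $d=F|_{\lk(s)}$ for some flag $F$. It is \emph{the wall of} every step of type $s$ through $F$. Two flags $H$ and $H'$ \emph{cross} $(s,d)$ if $H\cap H'$ has no vertex with colour in $s$ and $d\cup(H\cap H')$ is a partial flag.
\end{definition}

\begin{lemma}\label{L:basic}\leavevmode
\begin{enumerate}
\item If $H,H'$ do not cross a wall, then neither do any two flags containing $H\cap H'$, for instance the steps of a direct path from $H$ to $H'$.
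\item A step with wall $(t,d')$ crosses $(s,d)$ if and only if $s\subseteq t$ and $d\cup d'$ is a partial flag. This relation, written $(s,d)\leq(t,d')$, is a partial order. Comparable walls with the same letter are equal.
\item Two consecutive steps with commuting types can be swapped, keeping the ends of the path. Each keeps its wall, and jumps remain jumps.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is clear. For (2), let $H,H'$ be the step. The conditions are necessary since $d'\subseteq H\cap H'$. Conversely, suppose that $s\subseteq t$ and that the flag $K$ contains $d\cup d'$. Then $H[K|_t]$ contains $H\cap H'$, and also $d$, because $\lk(s)\subseteq t\cup\lk(t)$. If moreover a flag $K'$ witnesses $(t,d')\leq(t',d'')$, then $K'[K|_t]$ contains $d\cup d''$. This gives transitivity.

For (3), make the two changes of vertices in the opposite order. Whether a step $F,G$ with wall $(s,d)$ is a jump depends only on $d$, $F|_s$ and $G|_s$. Indeed, for any flag $H\supseteq d$, the map $K\mapsto H[K|_s]$ transports paths from $F$ with letters contained in $s$.
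\end{proof}

\begin{definition}
Let $G\subseteq A\subseteq M$ and $F\sim_tG$. Suppose that $e=F|_t$ misses $A$, and that the only edges between $e$ and $A$ are those of $F$. Then $A\cup e$ is a \emph{simple extension} of $A$ of \emph{type} $t$ with \emph{base} $G|_{\lk(t)}$. Its \emph{collapse} is the retraction $\pi\colon A\cup e\to A$ sending $e$ to $G|_t$.
\end{definition}

As $t$ is connected, a flag of $A\cup e$ either lies in $A$, or contains both $e$ and the base. We call it \emph{old} or \emph{new} accordingly.

\begin{lemma}\label{L:collapse}
Let $H$ and $H'$ be flags of the simple extension $A\cup e$ of type $t$.
\begin{enumerate}
\item If $\pi H,\pi H'$ cross a wall, then so do $H,H'$.
\item Let $H,H'$ be a step of type $s$, and exclude the case where $s=t$ and exactly one flag is new. Then $\pi H\sim_s\pi H'$, both agree with $H$ on $\lk(s)$, and they are $s$-close if and only if $H$ and $H'$ are. Closeness may be computed either in $M$ or in $A\cup e$.
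\end{enumerate}
\end{lemma}

\begin{proof}
For (1), let $(s,d)$ be the wall. If one flag is old, then $H\cap H'\subseteq\pi H\cap\pi H'$, and Lemma \ref{L:basic}(1) applies. If both are new, the two intersections have the same colours, which include $t\cup\lk(t)$. So $s$ commutes with $t$. If the flag $K$ contains $d\cup(\pi H\cap\pi H')$, then $K[e]$ contains $d\cup(H\cap H')$.

Part (2) is trivial if both flags are old. If both are new, then $s$ commutes with $t$, and exchanging $e$ with $\pi e$ transports the relevant paths in both directions. If only $H$ is new, then $t\subsetneq s$, so $H$ is $s$-close to $\pi H$.
\end{proof}

\section{Simply connected $\Gamma$-spaces}

\begin{prop}[Wall Lemma]\label{P:wall}
A $\Gamma$-space is simply connected if and only if it has the following property.
\begin{itemize}
\item[(W)] If $F,G$ is a jump, then in every sequence of flags from $F$ to $G$, some two consecutive flags cross the wall of the jump.
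\end{itemize}
\end{prop}

\begin{proof}
By Lemma \ref{L:basic}(1), property (W) says that in a closed path, the wall of each jump is crossed by another step.

Let $M$ be simply connected. Suppose there is a closed path with a marked jump whose wall $w$ is crossed by no other step, and take one of least weight. All its steps are jumps: otherwise we could replace one by steps of smaller types, and these would not cross $w$. Hence the path is not reduced. After swaps, it has two consecutive steps of types $t\subseteq t'$, in some order. The step of type $t'$ crosses the wall of the step of type $t$, so the latter is not marked. If the former is not marked either, replace both by a direct path, which does not cross $w$. If it is marked, then $t\neq t'$, and the two steps combine into a single jump with wall $w$. In both cases the weight drops, a contradiction.

Now assume (W). We show by induction on the length that a reduced path of jumps between flags $F\sim_SG$ has all its letters contained in $S$. Simple connectedness is the case $S=\emptyset$. Suppose that some letter $t$ is not contained in $S$, and take it maximal. Close the path by a direct path. The wall of our jump of type $t$ is crossed by another step. By maximality, this step lies in the original path, has type $t$ and has the same wall. The part between the two steps therefore joins flags which agree on $\lk(t)$. By induction, each of its letters commutes with $t$ or is contained in $t$. So the first letter contained in $t$ after the earlier of the two steps shows that the path is not reduced.
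\end{proof}

\begin{definition}\label{D:block}
A non-empty union $A$ of flags is \emph{nice} in $M$ if every jump of $A$ is a jump of $M$. Equivalently, for every $s$, flags of $A$ which are $s$-close in $M$ are $s$-close in $A$.

Let $A$ be nice and $F\sim_sG\subseteq A$. Put $e=F|_s$, $d=F|_{\lk(s)}$ and $w=(s,d)$. We call $e$ a \emph{block} over $A$, with \emph{type} $s$, \emph{base} $d$ and \emph{wall} $w$, if its connected component in $M|_s$ misses $A$.

Let $M_w$ consist of $M|_s$ and of all vertices $v$ such that $d\cup\{v\}$ is not a partial flag. The \emph{wing} of $e$ is its connected component in $M_w$.
\end{definition}

Single flags are nice. Niceness is transitive and passes to unions of chains. Note also that two flags sharing a vertex of $M_w$ do not cross $w$.

\begin{prop}\label{P:ext}
Let $M$ be simply connected, and let $A$, $F$ and $e$ be as above. The following are equivalent.
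\begin{itemize}
\item[(a)] The flag $F$ is not $s$-close to any flag of $A$.
\item[(b)] The wing of $e$ misses $A$.
\item[(c)] The set $e$ is a block over $A$.
\end{itemize}
If they hold, then $A\cup e$ is a nice simple extension of $A$.
\end{prop}

\begin{proof}
Clearly (b) implies (c), and (c) implies (a). Assume (a), and suppose that $e$ is connected to $A$ in $M_w$. Extending the edges of the connection to flags and inserting direct paths, we get a path $P$ from $F$ to a flag of $A$, no step of which crosses $w$. Continue it by a path $Q$ inside $A$ to some flag $G'\sim_sF$, for example $G$. Choose $Q$ and $G'$ so that the steps of $Q$ which cross $w$ have least total weight. These steps are then jumps of $A$, hence of $M$. By (a), the pair $G',F$ is a jump with wall $w$, and it closes the path.

Among the steps of this closed path which cross $w$, take one whose wall $w'=(t,d')$ is maximal. By (W), another step crosses $w'$. That step also crosses $w$, so its wall is $w'$. The earlier of the two steps lies in $Q$. Let $H$ be its first flag. There are two cases.
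\begin{itemize}
\item The later step lies in $Q$, with last flag $H'$. Replace the part of $Q$ from $H$ to $H'$ by a direct path. Since $d'\subseteq H\cap H'$, each new letter commutes with $t$ or is contained in $t$. Steps of the first kind do not cross $w$, and those of the second kind together weigh at most as much as $t$.
\item The later step is $G',F$. Then $w'=w$ and $d\subseteq H$. Replace the part of $Q$ after $H$ by a direct path to $G[H|_s]$. Its letters miss $s$, so it does not cross $w$.
\end{itemize}
Both cases contradict the choice of $Q$. This proves (b).

By (b), the set $e$ misses $A$, and its neighbours in $A$ lie outside $M_w$. They must therefore belong to $d$, so $A\cup e$ is a simple extension. Consider a jump of $A\cup e$. If it has type $s$ and exactly one new flag, it is a jump of $M$ by (c). Otherwise, by Lemma \ref{L:collapse}(2), it collapses to a jump of $A$. The latter is a jump of $M$, and by the same lemma so is the original one.
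\end{proof}

Let $M$ be simply connected. A \emph{construction} over a nice set $A$ is a well-ordered sequence $(e_\alpha)$ in which each $e_\alpha$ is a block over the \emph{stage} $A\cup\bigcup_{\beta<\alpha}e_\beta$. By Proposition \ref{P:ext}, all stages and their union are nice. We use the same name for the construction and for this union. A construction is \emph{finite} if it has finitely many blocks.

\begin{cor}\label{C:constr}
Let $A\subseteq B$ be nice in the simply connected space $M$.
\begin{enumerate}
\item Let $F\subseteq B$ and $F\sim_sG\subseteq A$. Either $F|_s$ is a block over $A$, or $F$ lies in a finite construction over $A$, inside $B$, whose blocks have walls strictly below $(s,F|_{\lk(s)})$.
\item Every finite subset of $B$ lies in a finite construction over $A$ inside $B$, and $B$ is a construction over $A$.
\item There is a retraction $\rho\colon M\to A$ such that, if $\rho H,\rho H'$ cross a wall, then so do $H,H'$.
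\end{enumerate}
\end{cor}

\begin{proof}
We prove (1) by induction on $|s|$. If $F|_s$ is not a block, some flag of $A$ is $s$-close to $F$ in $M$, and hence in $B$. The steps of a path witnessing this have walls strictly below $(s,F|_{\lk(s)})$. Apply the induction hypothesis to them in turn.

For (2), join a flag of $A$ to a given flag of $B$ by a direct path and apply (1) to each step. Repeat until the finite set, or all of $B$, is exhausted.

For (3), construct $M$ over $A$ and define $\rho$ recursively on each block by $\rho=\rho\circ\pi$, where $\pi$ is its collapse. The last property follows from Lemma \ref{L:collapse}(1), by induction on the last block meeting $H\cup H'$.
\end{proof}

By (3), a partial flag contained in a nice set extends to a flag of that set. Hence a block over $A$ is also a block over every nice subset of $A$ containing its base.

\begin{theorem}\label{T:elem}
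A $\Gamma$-space is simply connected if and only if it satisfies the following first-order sentence for every letter $s$ and every natural number $m$.
\begin{quote}
If $F\sim_sG$, and there is a sequence of flags $F=H_0,\ldots,H_m=G$ in which no two consecutive flags cross $(s,F|_{\lk(s)})$, then there is such a sequence with $H_i\sim_sF$ for all $i$.
\end{quote}
In particular, Theorem A holds.
\end{theorem}

\begin{proof}
In the second sequence, consecutive flags share a vertex with colour in $s$, so $F$ and $G$ are $s$-close. Thus the sentences imply (W).

Conversely, let $M$ be simply connected, and let $R$ be the union of all flags $H\sim_sF$. It is nice, since a path from a flag of $R$ with letters contained in $s$ never leaves $R$. Apply the retraction $\rho\colon M\to R$ of Corollary \ref{C:constr}(3) to the given sequence.
\end{proof}

\section{The theory $\psg$}

The language consists of the edge relation and a predicate for each colour. The theory $\psg$ states that the structure is a simply connected $\Gamma$-space with infinite panels.

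Starting with one flag, perform a sequence of $\omega$ simple extensions whose types are singletons, arranged so that every panel becomes infinite. Call the resulting $\Gamma$-space $M_0$.

\begin{prop}\label{P:M0}
The space $M_0$ is a model of\/ $\psg$, and it is isomorphic to $\mo$.
\end{prop}

\begin{proof}
Let $F,G$ be a jump of $M_0$ with wall $(s,d)$, and take a sequence of flags from $F$ to $G$. We show that $s$ is a singleton and that two consecutive flags cross $(s,d)$, by induction on the last extension $A\cup e$ for which $e$ meets the sequence. If $e$ has type $s$ and exactly one of $F$ and $G$ is new, then some consecutive pair has exactly one new flag, and this pair crosses $(s,d)$. Otherwise, collapse the sequence and use Lemma \ref{L:collapse}. Hence $M_0$ satisfies (W) and is a model of $\psg$.

Regard the flags of $M_0$ as chambers, so that galleries are exactly the paths of jumps. If $F\sim_SG$, a path of least weight from $F$ to $G$ with letters contained in $S$ is a gallery. So two flags share their vertex of colour $\gamma$ if and only if a gallery avoiding $\gamma$ joins them. Therefore $M_0$ is the coloured graph of its system of chambers. By the uniqueness of $\bo$, it remains to see that this system is a building.

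By Tits' theorem \cite[Theorem 3.4.2]{Da}, a word in the colours is reduced in $W$ exactly when it is reduced in our sense, and two reduced words represent the same element exactly when they differ by swaps of consecutive commuting colours. Write $u\approx v$ in this case. Swaps can be carried out on galleries, so a shortest gallery between two flags is reduced. We need only show that two reduced galleries from $F$ to $G$ have types $u\approx v$. We use induction on the sum of their lengths.

Unless both are empty, the closed gallery they form at $G$ is not reduced. So after swaps we have $u=\gamma u'$ and $v=\gamma v'$, with first steps $F,F_1$ and $F,F_2$. If $F_1=F_2$, then $u'\approx v'$ by induction. Otherwise $F_1,F_2$ is a step of type $\{\gamma\}$, so $F_1$ is joined to $G$ by galleries of types $u'$ and $v$. Then $u'\approx\gamma v'$ by induction, which is impossible as $u$ is reduced.
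\end{proof}

\begin{lemma}\label{L:exist}
Let $M\models\psg$ be $\kappa$-saturated, with $\kappa$ infinite, and let $A$ be nice of size less than $\kappa$. Every wall $(s,d)$ with $d\subseteq A$ is the wall of a block over $A$.
\end{lemma}

\begin{proof}
Take a flag $G$ with $d\subseteq G\subseteq A$. By saturation, it suffices to find, for each finite set $X$ and each $m$, a flag $F\sim_sG$ such that $F|_s$ has distance at least $m$ from $X|_s$ in $M|_s$. Let $B_0$ be a finite nice set containing $X\cup G$.

In one \emph{round}, replace the vertices of the current flag with colours in $s$, one after the other, by vertices which lie outside $B_0$ and have not been used before. This is possible because panels are infinite, and each new vertex is a block. Starting from $G$, we get after $m$ rounds a flag $F$ and a nice set $B$. Counting $B_0$ as round $0$, every edge of $B|_s$ joins vertices of equal or consecutive rounds. So the required bound holds in $B|_s$. It holds in $M|_s$ because $M$ retracts onto $B$.
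\end{proof}

\begin{theorem}\label{T:complete}
Every isomorphism between nice subsets of models of\/ $\psg$ is elementary. The theory $\psg$ is complete, and $\mo$ is its prime model.
\end{theorem}

\begin{proof}
A model is nice in its elementary extensions, so we may take the models $\omega$-saturated. The isomorphisms between finite nice subsets form a back-and-forth system: any further vertex lies in a finite construction over the domain, which Lemma \ref{L:exist} lets us copy block by block. Every nice set is a directed union of finite nice subsets, so the first claim follows. Completeness holds since any two flags are isomorphic.

In any model, we can copy the extensions defining $M_0$ one by one, choosing a new vertex in the appropriate panel each time. These vertices are blocks, so the image is nice and the embedding is elementary. Thus $M_0$ is prime, and prime models of a countable theory are unique.
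\end{proof}

From now on, $M$ is a monster model of $\psg$, and all other nice sets are small. The \emph{weight} of a finite construction is the weight of the family of types of its blocks.

\begin{lemma}\label{L:hom}
Let $C$ be a finite construction over $A$, and let $f\colon C\to M$ be a homomorphism which maps $A$ isomorphically onto a nice set. Then either $f$ is elementary, or $f(C)$ lies in a finite construction over $f(A)$ of smaller weight than $C$.
\end{lemma}

\begin{proof}
Go through the blocks of $C$ in order, building a construction over $f(A)$ which contains their images. Let $e$ be the next block, of type $s$, and let $G$ be a flag of the preceding stage containing its base. Then $f(G[e])\sim_sf(G)$. By Corollary \ref{C:constr}(1), either $f(e)$ is a block over the set built so far, or we can cover it with finitely many blocks of types properly contained in $s$. If the second case ever occurs, the total weight is smaller than that of $C$. If not, $f$ is an isomorphism onto a nice set.
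\end{proof}

\begin{cor}\label{C:upper}
If the tuple $a$ lies in a finite construction of weight $\alpha$ over an $\omega$-saturated model $N$, then $\RM(a/N)\leq\alpha$. The theory $\psg$ is $\omega$-stable, of Morley rank at most $\omega^{K-1}$.
\end{cor}

\begin{proof}
Call the construction $C$. A formula over $N$ expresses that some homomorphism $C\to M$ fixes $N$ and sends $a$ to $x$. By Lemma \ref{L:hom}, any other type over $N$ containing this formula is realised in a construction of smaller weight. By induction, the Cantor--Bendixson rank of $\tp(a/N)$ is at most $\alpha$. As $N$ is $\omega$-saturated, this is its Morley rank.

Every vertex lies in a flag $F\sim_sG\subseteq N$, for some connected component $s$ of $\Gamma$. By Corollary \ref{C:constr}(1), it lies in a construction of weight at most $\omega^{K-1}$.
\end{proof}

\section{Forking}

Fix a construction over a nice set $A$. The \emph{support} $\supp(X)$ of a subset $X$ of the construction is the smallest set containing $X$ which, whenever it meets a block, contains that block and its base. Thus
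\[\supp(X\cup Y)=\supp(X)\cup\supp(Y),\]
and finite sets have finite support, since the blocks are well-ordered. The blocks in $\supp(X)$ form a construction over $A$, by induction and the remark following Corollary \ref{C:constr}. In particular, $A\cup\supp(X)$ is nice, and the first of these blocks is a block over $A$.

\begin{lemma}\label{L:supp}\leavevmode
\begin{enumerate}
\item For a flag $F$ of the construction, $\supp(F)\cap A$ is a partial flag.
\item If $\supp(v)$ contains the block $e$, then $v$ lies in the wing of $e$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), let $e$ be the last block meeting $F$, if there is one, and let $\pi$ be its collapse. Then $\supp(F)\subseteq e\cup\supp(\pi F)$, and induction applies.

For (2), let $w=(s,d)$ be the wall of $e$. We use induction on the block $e'$ containing $v$, and may assume $e'\neq e$. The base of $e'$ has a vertex $v'$ whose support contains $e$, so $v'$ lies in the wing. As $e'\cup\{v'\}$ is connected, it suffices to show that $e'\subseteq M_w$. Suppose that some flag contains $d$ and meets $e'$. Retracting onto the stage which ends with $e'$, we obtain a flag containing $d$, $e'$ and $v'$. Since $v'\in M_w$, its colour lies in $s$. The type $t$ of $e'$ is adjacent to this colour, and it misses $\lk(s)$ because $d$ precedes $e'$. Hence $t\subseteq s$ and $e'\subseteq M_w$.
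\end{proof}

Let $a$ be a finite tuple of the construction, put $C=A\cup\supp(a)$, and let $B\supseteq A$ be nice. By Lemma \ref{L:exist}, we can rebuild the blocks of $C$ in order as a construction over $B$. We obtain a \emph{copy of $C$ over $B$}: a set $C^*$ with an isomorphism $x\mapsto x^*$ from $C$ onto $C^*$ fixing $A$. The set $B\cup C^*$ is nice and is a \emph{free amalgam}, meaning that $B\cap C^*=A$ and no edge joins $B\setminus A$ to $C^*\setminus A$.

\begin{lemma}\label{L:copy}
The type $\tp(a/A)$ is stationary, and its non-forking extension to $B$ is $\tp(a^*/B)$. Its global non-forking extension is fixed by every automorphism fixing $\supp(a)\cap A$ pointwise.
\end{lemma}

\begin{proof}
By Theorem \ref{T:complete}, the type $\tp(a^*/B)$ does not depend on the copy chosen. A copy over $B$ is also a copy over every nice set between $A$ and $B$. So these types fit together into a global extension of $\tp(a/A)$. Let $\sigma$ be an automorphism fixing $\supp(a)\cap A$ pointwise, and take $B$ arbitrarily large and $\sigma$-invariant. Then $\sigma|_B$, extended by the identity on $C^*\setminus A$, is an automorphism of $B\cup C^*$, hence elementary. So $\sigma$ fixes the global type. Finally, in a stable theory, a global type invariant over $A$ is the only non-forking extension of its restriction to $A$.
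\end{proof}

\begin{theorem}\label{T:fork}
For subsets $X$ and $Y$ of any construction over $A$,
\[X\ind{A}Y\quad\Longleftrightarrow\quad\supp(X)\cap\supp(Y)\subseteq A.\]
\end{theorem}

\begin{proof}
We may assume that $X$ is a finite tuple $a$. Put $C=A\cup\supp(a)$ and $B=A\cup\supp(Y)$, and let $C^*$ be a copy of $C$ over $B$.

Suppose that $B\cap C=A$. An edge between two distinct blocks ends in the base of the later one, so the nice set $B\cup C$ is a free amalgam. It is thus isomorphic to $B\cup C^*$ over $B$. Hence $\tp(a/B)=\tp(a^*/B)$, and $a\ind{A}B$.

Otherwise, let $e$ be the first block common to both supports, and $w=(s,d)$ its wall. Then $d\subseteq A$. By Lemma \ref{L:supp}(2), some $x\in X$ and $y\in Y$ are connected in $M_w$, and this is witnessed by a formula over $d$. However, $x^*$ lies in the wing of $e^*$, which has the same wall $w$, and this wing misses $B$ by Proposition \ref{P:ext}. So $a$ and $a^*$ have different types over $Ay$, and $a\nind{A}Y$.
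\end{proof}

If $v\notin A$, then $v\nind{A}v$. Hence nice sets are algebraically closed. So are partial flags: since panels are infinite, they are intersections of flags.

\begin{cor}\label{C:trivial}
The theory $\psg$ is totally trivial.
\end{cor}

\begin{proof}
Given $a$, $b$, $c$ and $D$, we may replace $D$ by a model containing it and independent from $abc$ over $D$. Now use $\supp(bc)=\supp(b)\cup\supp(c)$.
\end{proof}

\begin{cor}\label{C:cb}
The set $\partial(a/A)=\supp(a)\cap A$ does not depend on the construction, and it is a canonical base of $\tp(a/A)$. The theory $\psg$ weakly eliminates imaginaries.
\end{cor}

\begin{proof}
By Lemma \ref{L:copy}, an automorphism fixing $\partial(a/A)$ pointwise fixes the global non-forking extension. For the converse and for uniqueness, we may treat each coordinate $v$ of $a$ separately. Copying the construction over a model $N\supseteq A$ does not change the set $\partial(v/A)$, so assume $A=N$.

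Given a flag $G\subseteq N$, precede our construction by a construction of $N$ over $G$. Theorem \ref{T:fork} shows that $v\ind{G}N$ if and only if $\partial(v/N)\subseteq G$. By Lemma \ref{L:supp}(1), the set $\partial(v/N)$ is a partial flag. It is therefore the intersection of all flags $G\subseteq N$ with $v\ind{G}N$, and depends only on $\tp(v/N)$. If an automorphism $\sigma$ fixes the global non-forking extension, we may choose $N$ to be $\sigma$-invariant. Then $\sigma$ fixes $\partial(v/N)$ setwise, hence pointwise, as its vertices have distinct colours.

Finally, for an imaginary $z=a/E$, take a model $N$ with $z\in N^{\mathrm{eq}}$ and $a\ind{z}N$. The real set $\partial(a/N)$ is algebraic over $z$, and $z$ is definable over it.
\end{proof}

We now complete the proof of Theorem B.

\begin{cor}\label{C:rank}
A block $e$ of type $s$ over $A$ has Lascar rank $\U(e/A)=\omega^{|s|-1}$. The Morley rank of\/ $\psg$ is $\omega^{K-1}$.
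\end{cor}

\begin{proof}
We have $\U(e/A)\leq\omega^{|s|-1}$ by Lemma \ref{L:copy} and Corollary \ref{C:upper}. Lascar's inequalities give, for any tuple $a$,
\[\U(a/Ae)+\U(e/A)\leq\U(ae/A)\leq\U(a/A)\oplus\U(e/Aa).\]
Comparing Cantor normal forms, we deduce:
\begin{equation}\label{E:lascar}
\text{if }\U(e/A)=\omega^k\text{ and }a\nind{A}e,\text{ then }\U(a/A)\geq\U(a/Ae)+\omega^k.
\end{equation}

We prove the lower bound by induction on $|s|$. For $|s|=1$, it holds because $e$ is not algebraic over $A$. Otherwise, let $\gamma_0$ and $\gamma_1$ be two leaves of a spanning tree of $s$, and consider the letters $t_i=s\setminus\{\gamma_i\}$. Let $F_0=G[e]$, with $G\subseteq A$. Over $A\cup e$, construct blocks $e_1,\ldots,e_m$ whose types alternate between $t_0$ and $t_1$, the base of $e_j$ lying in $F_{j-1}$, where $F_j=F_{j-1}[e_j]$.

The base of $e_{j+1}$ meets $e_j$, so the support of $a=F_m|_s$ contains every $e_j$. Hence $a$ forks with each $e_j$ over the preceding stage. By induction and \eqref{E:lascar}, we get $\U(a/A)\geq\omega^{|s|-2}\cdot m$. But $a$ is connected to $e$ in $M|_s$, so it is a block over $A$ with the same wall as $e$, and $\tp(a/A)=\tp(e/A)$. As $m$ was arbitrary, $\U(e/A)\geq\omega^{|s|-1}$.

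Finally, take $|s|=K$ and a vertex $v\in e$. Then $\RM(v/A)\geq\U(v/A)\geq\omega^{K-1}$, by \eqref{E:lascar}.
\end{proof}

\section{Equationality}

A formula is \emph{positive primitive} if it is an existentially quantified conjunction of atomic formulae. Such formulae are preserved by homomorphisms. The next result completes the proof of Theorem C.

\begin{theorem}\label{T:eq}
In $\psg$, every formula is equivalent to a Boolean combination of positive primitive formulae, and every positive primitive formula $\varphi(x,y)$ is an equation. Thus $\psg$ is equational.
\end{theorem}

\begin{proof}
For the first claim it suffices, by compactness, to show that finite tuples $a$ and $a'$ satisfying the same positive primitive formulae have the same type. Among all finite constructions over a flag which contain $a$ or $a'$, let $C$ have least weight, and say that it contains $a$. By assumption, some homomorphism $C\to M$ sends $a$ to $a'$. It is elementary by Lemma \ref{L:hom}.

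Suppose now that $\varphi$ is not an equation. Then there is a sequence $(a_i,b_i)_{i<\omega}$ such that $\varphi(a_i,b_j)$ holds for $j<i$, while $\varphi(a_i,b_i)$ fails. We may take it indiscernible and hence, by stability, a Morley sequence over some model $N$. Let $C$ be the union of $N$ and the support of $a_0b_0$ in a construction over $N$, and let $C^*$ be a copy of $C$ over $C$. By Lemma \ref{L:copy}, the tuples $a_1$ and $a_0^*$ have the same type over $Nb_0$, so $\varphi(a_0^*,b_0)$ holds.

Retract $M$ onto the free amalgam $C\cup C^*$, and then fold $C^*$ onto $C$. This homomorphism sends $a_0^*$ to $a_0$ and fixes $b_0$. So $\varphi(a_0,b_0)$ holds, a contradiction.
\end{proof}

\section{Ampleness}

\begin{definition}[\cite{Pi00,Ev}]\label{D:ample}
A stable theory is \emph{$m$-ample} if there are a parameter set $P$ and real tuples $a_0,\ldots,a_m$ such that
\begin{enumerate}
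\item $\aclq(Pa_0\ldots a_i)\cap\aclq(Pa_0\ldots a_{i-1}a_{i+1})=\aclq(Pa_0\ldots a_{i-1})$ for $0\leq i<m$,
\item $a_{i+1}\ind{Pa_i}a_0\ldots a_{i-1}$ for $1\leq i<m$,
\item $a_m\nind{P}a_0$.
\end{enumerate}
\end{definition}

By weak elimination of imaginaries, in $\psg$ we may take $P$ real and replace $\aclq$ by $\acl$.

\begin{prop}\label{P:lower}
If the colours $0,\ldots,n$ form an induced path in $\Gamma$, then $\psg$ is $n$-ample.
\end{prop}

\begin{proof}
Let $a_0,\ldots,a_n$ be the vertices with these colours of a flag $F$, and let $P$ be the rest of $F$. Condition (1) holds since partial flags are algebraically closed. All flags have the same type, so we may check (2) and (3) for convenient choices of $F$. For $0\leq j\leq n$, take $F=G[e]$, where $e=a_j\ldots a_n$ is a block of type $\{j,\ldots,n\}$ over a flag $G$. By Corollary \ref{C:cb}, it is independent from $G$ over its base.

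If $j=i+1$, the base lies in $Pa_i$, which gives (2). If $j=0$, the base lies in $P$. Then $a_n\ind{P}a_0$ would imply $a_n\ind{G}a_0$, whereas both supports contain $e$. This gives (3).
\end{proof}

For the upper bound, we first restate ampleness in terms of a chain of models.

\begin{lemma}\label{L:chain}
If\/ $\psg$ is $m$-ample, with $m\geq1$, there are models $N_{-1}\subseteq N_0\subseteq\cdots\subseteq N_{m-1}$ and a finite tuple $b$ such that $b\nind{N_{-1}}N_0$ and, for $0\leq i<m$,
\[N_i\cap\acl(N_{i-1}b)=N_{i-1}\quad\text{and}\quad\partial(b/N_i)\cap N_{i-1}\subseteq N_{-1}.\]
\end{lemma}

\begin{proof}
Take witnesses as in Definition \ref{D:ample}. Shortening $a_m$, we may assume that $b=a_m$ is finite. Put $A_i=\acl(Pa_0\ldots a_i)$ for $-1\leq i\leq m$. By (2) and downward induction, $b\ind{Pa_i}A_i$ for $0\leq i\leq m$. Hence, for $0\leq i<m$, condition (1) yields
\[A_i\cap\acl(A_{i-1}b)\subseteq A_i\cap\acl(A_{i-1}a_{i+1})=A_{i-1}.\]
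Moreover, $\acl(Pa_{i+1})\cap A_i$ lies in $A_{i-1}$ by (1), and in $\acl(Pa_i)$ by (2). By induction, $\acl(Pa_i)\cap A_{i-1}=A_{-1}$.

Starting from $N_{-2}=\emptyset$, choose models $N_i\supseteq N_{i-1}A_i$ independent from $A_m$ over $N_{i-1}A_i$. By transitivity, $N_i\ind{A_i}A_m$. So (3) gives $b\nind{N_{-1}}N_0$. Also $b\ind{Pa_i}N_i$, whence
\[\partial(b/N_i)\cap N_{i-1}\subseteq\acl(Pa_i)\cap N_{i-1}=\acl(Pa_i)\cap A_{i-1}\subseteq N_{-1}.\]
Finally, let $x\in N_i\cap\acl(N_{i-1}b)$. Then $N_{i-1}x$ is independent from $A_m$ both over $A_i$ and over $A_{i-1}b$. Its canonical base over $A_m$ thus lies in $A_i\cap\acl(A_{i-1}b)=A_{i-1}$. So $x\ind{N_{i-1}}b$, and $x\in N_{i-1}$.
\end{proof}

The next lemma lets us descend through the walls as we go up the chain.

\begin{lemma}\label{L:descent}
Let $e$ be a block over $A$ with wall $w=(s,d)$, and suppose that $b\nind{A}e$.
\begin{enumerate}
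\item We have $d\subseteq\partial(b/A)$.
\item Let $B\supseteq A$ be nice with $B\cap\acl(Ab)=A$, and suppose that $e$ is not a block over $B$. Then there is a block $e'$ over $B$, connected to $e$ in $M|_s$, whose wall is strictly below $w$ and which satisfies $b\nind{B}e'$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), use a construction over $A$ beginning with $e$. By Theorem \ref{T:fork}, the support of $b$ contains $e$, and hence $d$.

For (2), let $F=G[e]$ with $G\subseteq A$, and take a model $N\supseteq Ab$ with $F\ind{Ab}N$. Since $e\nind{A}N$, Lemma \ref{L:copy} shows that $e$ is not a block over $N$. So $F$ lies in a construction over $N$ whose types are proper subsets of $s$. The base of each such block has a vertex with colour in $s$. Descending from $e$ through blocks and bases, we therefore reach a vertex $y\in\partial(F/N)$ connected to $e$ in $M|_s$. The canonical base $\partial(F/N)$ is algebraic over $Ab$, and it is a partial flag containing $d$. Hence $y\in\acl(Ab)$, and $y$ lies in some flag $F'\sim_sG$.

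The component of $e$ in $M|_s$ misses $A$ and meets $B$. Thus $y\notin A$, so $y\notin B$, and $F'|_s$ is not a block over $B$. By Corollary \ref{C:constr}(1), the flag $F'$ lies in a construction over $B$ with walls strictly below $w$. Let $e'$ be the first block in the support of $y$. It is a block over $B$ and is connected to $y$ in $M|_s$. Since $y\nind{B}e'$ and $y\in\acl(Bb)$, we have $b\nind{B}e'$.
\end{proof}

\begin{theorem}\label{T:ample}
If\/ $\psg$ is $m$-ample, then $\Gamma$ has an induced path with at least $m$ edges.
\end{theorem}

\begin{proof}
We may assume $m\geq1$. Take $b$ and the models $N_i$ from Lemma \ref{L:chain}. We will find, for $0\leq i\leq m$, blocks $e_i$ over $N_{i-1}$ with $b\nind{N_{i-1}}e_i$, whose walls $(s_i,d_i)$ are strictly decreasing, and which all lie in one connected component $Z$ of $M|_{s_0}$.

Use a construction over $N_{-1}$ having $N_0$ as a stage, and let $e_0$ be the first block in the support of $b$. By Theorem \ref{T:fork}, it exists, lies in $N_0$ and forks with $b$ over $N_{-1}$. Its component $Z$ misses $N_{-1}$, so
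\begin{equation}\label{E:Z}
\partial(b/N_i)\cap N_{i-1}\cap Z=\emptyset\qquad\text{for }0\leq i<m.
\end{equation}

Suppose that $e_i$ has been found, with $i<m$. Lemma \ref{L:descent}(2) provides $e_{i+1}$, once we know that $e_i$ is not a block over $N_i$. This is clear for $i=0$. If $i>0$ and $e_i$ were a block over $N_i$, it would be independent from $N_i$ over $N_{i-1}$, so it would fork with $b$ over $N_i$. Then $d_i\subseteq\partial(b/N_i)\cap N_{i-1}$, by Lemma \ref{L:descent}(1). But $d_i$ meets $Z$, since $s_i\subsetneq s_0$. This contradicts \eqref{E:Z}.

We claim that $s_0\cap\lk(s_{i+1})\subseteq s_i$ for $0\leq i<m$. Otherwise, some colour in $s_0$ lies in the links of both $s_{i+1}$ and $s_i$. As $d_i\cup d_{i+1}$ is a partial flag, the two bases share a vertex of this colour. This vertex lies in $Z$, in $d_i\subseteq N_{i-1}$ and in $d_{i+1}\subseteq\partial(b/N_i)$, again contradicting \eqref{E:Z}.

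By the claim, a walk inside $s_0$ starting in $s_m$ is still in $s_1$ after $m-1$ edges. So a shortest path in $s_0$ from $s_m$ to the non-empty set $s_0\setminus s_1$ has at least $m$ edges. Being shortest, it is induced.
\end{proof}

Proposition \ref{P:lower} and Theorem \ref{T:ample} give the first assertion of Theorem D. For the second, consider an induced path $0,\ldots,n$ with $n\geq1$. The colour $0$ is not isolated, and it is adjacent to none of the $n$ colours $0,2,\ldots,n$. Hence $r\leq|\Gamma|-n$, that is, $|\Gamma|-r+1>n$.

\end{document}
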